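\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Square function and integer dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mayboroda and Volberg that
a measure with positive and finite upper $s$-density and a finite
Riesz square function exists only for integer $s$. After a blow-up,
the theorem follows from the inverse function theorem and the trace
of one matrix.
\end{abstract}

\section{Introduction}

Let $\mu$ be a finite Radon measure in $\RR^m$ and let $s\in(0,m]$.
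For $x\in\RR^m$ and $0<\eps<\eta$, the truncations of the $s$-Riesz
transform of $\mu$ are
\[
R^s_\eps\mu(x):=\int_{|x-y|>\eps}\frac{x-y}{|x-y|^{s+1}}\,d\mu(y),
\qquad
R^s_{\eps,\eta}\mu(x):=\int_{\eps<|x-y|\le\eta}
\frac{x-y}{|x-y|^{s+1}}\,d\mu(y).
\]
Writing $B(x,r)$ for the open ball, we consider measures whose upper
$s$-density satisfies
\begin{equation}\label{density}
0<\theta^{s,*}_\mu(x):=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^s}<\infty
\qquad\text{for $\mu$-a.e. }x.
\end{equation}
The basic example is the Hausdorff measure $H^s$ restricted to a
Borel set $E$ with $0<H^s(E)<\infty$.

For a non-zero measure of this kind, good behaviour of the Riesz
transform is expected to force $s\in\ZZ$. When
$\sup_\eps|R^s_\eps\mu|<\infty$ almost everywhere, this was shown by
Prat \cite{Pr1}, \cite{Pr2} for $s\le1$, and by Vihtil\"a \cite{Vi}
for all $s$ if the lower density is also positive. Ruiz de Villa and
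Tolsa \cite{RT} obtained it under \eqref{density} alone when the
principal value $\lim_{\eps\to0}R^s_\eps\mu$ exists almost
everywhere. Building on their estimates, Mayboroda and Volberg
\cite{MV} proved the next two theorems, of which we give a new proof.

\begin{theorem}\label{tSq}
Let $s\in(0,m]$, and let $\mu$ be a non-zero finite Radon measure in
$\RR^m$ satisfying \eqref{density}. If
\begin{equation}\label{sq}
S^s\mu(x):=\left(\int_0^\infty|R^s_{t,2t}\mu(x)|^2\,\frac{dt}{t}
\right)^{1/2}<\infty\qquad\text{for $\mu$-a.e. }x,
\end{equation}
then $s$ is an integer.
\end{theorem}

The second theorem contains the result of \cite{RT}.

\begin{theorem}\label{tLim}
The conclusion of Theorem~\ref{tSq} also holds if \eqref{sq} is
replaced by
\begin{equation}\label{lim}
\lim_{\eps\to0}R^s_{\eps,2\eps}\mu(x)=0
\qquad\text{for $\mu$-a.e. }x.
\end{equation}
\end{theorem}

The argument of \cite{MV} is quantitative. Its main lower bound comes
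from \cite{RT}, and requires a specially shaped cutoff, a family of
well separated points and a careful choice of scale. Later, Jaye,
Nazarov and Tolsa \cite[\S1]{JNT} explained how to recover the square
function theorem, for sets of finite Hausdorff measure, from a
non-homogeneous $T(1)$ theorem and their Wolff energy estimate.

The work closest to ours is the soft proof of the theorem of
\cite{RT} by Jaye and Merch\'an \cite{JM}. They blow $\mu$ up to a
symmetric measure in the sense of Mattila \cite{Ma1}, and then apply
the structure theorem \cite[Proposition~4.7]{JNT}. Their hypothesis
differs from \eqref{sq} and \eqref{lim}, but their blow-up adapts to
these conditions, and this is the shortest route to the two theorems
that we can extract from the literature. Its difficulty lies in the
structure theorem, which rests on a selection of doubling radii and
on an expansion at infinity, with a second order remainder, due to
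Mattila and Preiss \cite{MP}.

We keep the blow-up and dispense with the structure theory. The
support of the limit measure lies in the zero set of a smooth vector
field, one for each scale $t$. If $d$ is the dimension of the kernel
of its derivative at a point of the support, and $I(t)$ is the
smoothed mass of the ball of radius $t$ about that point, then
\[
s\le d\le \frac{tI'(t)}{I(t)}.
\]
The first inequality comes from the inverse function theorem and the
second from a trace. Both hold at every scale and have no error
term, so there are no radii or points to select and no remainders to
estimate. Since $d$ is an integer and $I(t)\le Ct^s$, they force
$s\in\ZZ$.

What is new is this proof of Proposition~\ref{prop} below. The
statement of that proposition is essentially contained in
\cite[\S4]{JNT}, and the idea of comparing the trace of a linearized
kernel with the growth of the measure is found in \cite{MP},
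\cite{RT} and \cite{JNT}. The implicit function theorem also appears
in \cite[\S4]{JNT}, where it covers the zero set of an analytic
function by hypersurfaces. The averaging of truncations in
Section~2 is a variant of those in \cite{MV} and \cite[\S1]{JNT}, and
Section~3 follows \cite[\S3]{JM}. No result of these papers is
assumed: we use only the theorems of Egorov and Besicovitch, weak
compactness of measures, and the inverse function theorem.

\section{Preliminary estimates}

Fix a non-increasing $\chi\in C^\infty([0,\infty))$ equal to $1$ on
$[0,1/2]$ and to $0$ on $[1,\infty)$, and put
\[
\varphi(r):=\int_{1/2}^1v^s\chi(rv)\,dv,\qquad r\ge0.
\]
Then $\varphi$ is smooth and non-increasing, $0\le\varphi\le1$, and
$\varphi$ is a positive constant on $[0,1/2]$ and vanishes on
$[2,\infty)$. For a Radon measure $\sigma$ and $t>0$ let
\[
V_t\sigma(x):=\int(x-y)\,\varphi\left(\frac{|x-y|}{t}\right)d\sigma(y).
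\]
The kernel is smooth and compactly supported, so $V_t\sigma$ is a
smooth map from $\RR^m$ to $\RR^m$.

For $z\ne0$, the substitution $u=|z|v$ gives
$\varphi(|z|/t)=|z|^{-s-1}\int_{|z|/2}^{|z|}u^s\chi(u/t)\,du$.
Hence, by Fubini's theorem,
\[
V_t\mu(x)=\int_0^tu^s\chi(u/t)\,R^s_{u,2u}\mu(x)\,du,
\]
and by the Cauchy--Schwarz inequality
\begin{equation}\label{mean}
\frac{|V_t\mu(x)|}{t^{s+1}}
\le a_t(x):=\frac1t\int_0^t|R^s_{u,2u}\mu(x)|\,du
\le\left(\int_0^t|R^s_{u,2u}\mu(x)|^2\,\frac{du}{u}\right)^{1/2}.
\end{equation}
Thus each of the conditions \eqref{sq} and \eqref{lim} implies that
$a_t(x)\to0$ as $t\to0$, for $\mu$-a.e.\ $x$.

By Egorov's theorem, the Borel functions $a_{2^{-j}}$ tend to zero
uniformly on a Borel set of positive measure. So does $a_t$, because
$a_t\le2a_{2^{-j}}$ for $2^{-j-1}<t\le2^{-j}$. Also,
$\sup_{r>0}r^{-s}\mu(B(x,r))<\infty$ almost everywhere, by
\eqref{density} and the finiteness of $\mu$. We can therefore fix a
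Borel set $F$ with $\mu(F)>0$ and a constant $M$ such that
\begin{equation}\label{F}
\mu(B(x,r))\le Mr^s\quad(x\in F,\ r>0),
\qquad
\lim_{t\to0}\,\sup_{x\in F}\frac{|V_t\mu(x)|}{t^{s+1}}=0.
\end{equation}

The following proposition treats the limiting form of \eqref{F}.

\begin{proposition}\label{prop}
Let $\nu$ be a non-zero Radon measure in $\RR^m$ such that
\begin{equation}\label{sym}
\nu(B(x,r))\le Mr^s\quad\text{and}\quad V_t\nu(x)=0
\qquad\text{for all }x\in\supp\nu\text{ and }r,t>0.
\end{equation}
Then $s$ is an integer.
\end{proposition}

\begin{proof}
After a translation, $0\in\supp\nu$. The smooth function
$I(t):=\int\varphi(|y|/t)\,d\nu(y)$ then satisfies
$0<I(t)\le M(2t)^s$. Fix $t>0$. Differentiating under the integral
sign, we find that the derivative of $V_t\nu$ at the origin is the
symmetric matrix
\[
D=I(t)\,\mathrm{Id}-A,\qquad
A:=-\int\varphi'\left(\frac{|y|}{t}\right)\frac{yy^{T}}{t|y|}\,d\nu(y).
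\]
Let $L:=\ker D$ and $d:=\dim L$. The matrix $A$ is positive
semidefinite, since $\varphi'\le0$, and it acts on $L$ as
multiplication by $I(t)$. Hence
\begin{equation}\label{trace}
d\,I(t)\le\tr A
=-\int\varphi'\left(\frac{|y|}{t}\right)\frac{|y|}{t}\,d\nu(y)
=tI'(t).
\end{equation}

Next we show that $d\ge s$. Let $P$ be the orthogonal projection onto
$L$. As $D$ is symmetric, it maps $L^\perp$ onto itself, so $P+D$ is
invertible. By the inverse function theorem, $x\mapsto Px+V_t\nu(x)$
is bi-Lipschitz on some ball $B$ centered at $0$. By \eqref{sym} it
sends $B\cap\supp\nu$ into a bounded subset of $L$. Therefore, for
$0<r<1$, the set $B\cap\supp\nu$ can be covered by at most $Cr^{-d}$
balls of radius $r$ centered on $\supp\nu$, with $C$ independent of
$r$. This gives $0<\nu(B)\le CMr^{s-d}$, and letting $r\to0$ we get
$d\ge s$.

Let $n$ be the least integer with $n\ge s$. Then $d\ge n$, so
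\eqref{trace} gives $nI(t)\le tI'(t)$ for every $t>0$. In other
words, $t^{-n}I(t)$ is non-decreasing, and
\[
0<I(1)\le t^{-n}I(t)\le2^sM\,t^{s-n}\qquad\text{for }t\ge1.
\]
Letting $t\to\infty$ shows that $s=n$.
\end{proof}

\section{The proof of the main results}

It remains to pass from \eqref{F} to a non-zero measure satisfying
\eqref{sym}. By the Besicovitch density theorem
\cite[Corollary~2.14]{Ma2}, for $\mu$-a.e.\ $x_0\in F$ we have
$\mu(B(x_0,r)\setminus F)/\mu(B(x_0,r))\to0$ as $r\to0$. Choose such
a point with $\theta^{s,*}_\mu(x_0)>0$, and translate so that
$x_0=0$. Take $c>0$ and $r_k\to0$ with $\mu(B(0,r_k))\ge cr_k^s$, and
set
\[
\mu_k(E):=r_k^{-s}\mu(r_kE),\qquad F_k:=r_k^{-1}F.
\]
Note that $0\in F_k$ and
$V_t\mu_k(x)=r_k^{-s-1}V_{r_kt}\,\mu(r_kx)$. By \eqref{F} and the
choice of $x_0$, for all fixed $r,t>0$,
\begin{equation}\label{scaled}
\sup_{x\in F_k}\mu_k(B(x,r))\le Mr^s,\qquad
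\sup_{x\in F_k}|V_t\mu_k(x)|\to0,\qquad
\mu_k(B(0,r)\setminus F_k)\to0
\end{equation}
as $k\to\infty$.

In particular, the $\mu_k$ are uniformly bounded on each ball. After
passing to a subsequence, they converge weakly to a Radon measure
$\nu$, with $\nu(U)\le\liminf\mu_k(U)$ for open $U$ and
$\nu(K)\ge\limsup\mu_k(K)$ for compact $K$
\cite[Theorems~1.23 and~1.24]{Ma2}. The closed unit ball has
$\nu$-measure at least $c$, so $\nu\ne0$.

Let $x\in\supp\nu$. Every ball $B$ centered at $x$ has
$\liminf\mu_k(B)\ge\nu(B)>0$, and so, by the last part of
\eqref{scaled}, it meets $F_k$ for all large $k$. Thus there are
points $x_k\in F_k$ with $x_k\to x$. The first two parts of
\eqref{scaled} now yield
\begin{gather*}
\nu(B(x,r))\le\liminf_{k\to\infty}\mu_k\big(B(x_k,r+|x-x_k|)\big)
\le Mr^s,\\
V_t\nu(x)=\lim_{k\to\infty}V_t\mu_k(x)
=\lim_{k\to\infty}V_t\mu_k(x_k)=0.
\end{gather*}
In the second line we may replace $x$ by $x_k$ because the kernel of
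$V_t$ is Lipschitz with compact support and the $\mu_k$ are uniformly
bounded on each ball. So $\nu$ satisfies \eqref{sym}, and
$s\in\ZZ$ by Proposition~\ref{prop}. This proves
Theorems~\ref{tSq} and~\ref{tLim}. \hfill$\Box$

\end{document}
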